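\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\lt}{{\L}o{\'s}-Tarski}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\Lit}{\mathsf{Lit}}
\newcommand{\PR}{\mathbb{PR}}
\newcommand{\Min}{\mathsf{Min}}
\newcommand{\Max}{\mathsf{Max}}
\newcommand{\cmp}{\mathsf{cmp}}
\newcommand{\pf}{\noindent\emph{Proof:} }
\newcommand{\epf}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{A Classification of Preservation Theorems for Prefix Classes over
Finite Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lyndon's positivity theorem fails over finite structures. We show that it
becomes true for sentences that are also preserved under disjoint unions:
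over finite structures, a first-order sentence is preserved under
disjoint unions and surjective homomorphisms iff it is equivalent to a
positive $\forall\exists^*$ sentence. More generally, for every $k$,
\emph{preservation under homomorphic coverings modulo $k$-sized cores}
characterizes the positive $\exists^k\forall\exists^*$ sentences. We then
show that this is the exact limit. Each quantifier prefix, together with
one of five standard choices of literals, determines a preservation
statement. The {\lt}, Lyndon and homomorphism preservation theorems are
instances, as are the known parameterized generalizations of the first
and the last. Apart from trivial cases, the only statements of this family
that hold over all finite structures are Rossman's theorem, the theorems
proved here, and their duals.
\end{abstract}

\section{Introduction}\label{sec:intro}

A preservation theorem for first-order logic (FO) matches a closure
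property of classes of structures with a syntactic form. Three classical
examples are the {\lt} theorem for extensions and existential sentences,
Lyndon's theorem for surjective homomorphisms and positive sentences, and
the homomorphism preservation theorem for existential positive
sentences~\cite{CK}. Over finite structures the first two are
false~\cite{Tait,AG87,Stol,Kup}, while Rossman proved that the third is
true~\cite{Ros08,Ros25}. Sankaran, Adsul and Chakraborty studied a
parameterized form of the {\lt} theorem, in which preservation under
substructures \emph{modulo $k$-sized cores} corresponds to the prefix
$\exists^k\forall^*$. They proved it over classes of finite structures
that have small logically equivalent substructures~\cite{SAC}. Over such
classes, Sankaran also obtained a parameterized homomorphism preservation
theorem for positive $\forall^k\exists^*$ sentences~\cite{San}. He showed
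that the parameterized {\lt} theorem fails over the class of all finite
structures for every $k$, and Dawar and Sankaran extended this failure to
every level of quantifier alternation~\cite{DS}.

All these theorems have a common form. Each starts from a quantifier
prefix and a set of permitted literals, and asserts that an FO definable
class with an \emph{infinitary} definition of that shape has a finitary
one. In this paper, we determine which assertions of this form are true
over the class of all finite structures. The answer includes an infinite
family of new preservation theorems, one for each positive prefix class
$\exists^k\forall\exists^*$. The case $k=0$ is Lyndon's theorem for
sentences preserved under disjoint unions. Thus Rossman's theorem extends
to one universal quantifier and to cores of any bounded size. It does not
extend to two universal quantifiers, or to inequalities, even if the
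defining positive sentence is allowed an arbitrary prefix. In particular,
the parameterized homomorphism preservation theorem of~\cite{San} holds
over all finite structures exactly when $k\le 1$.

Section~\ref{sec:prelims} fixes notation and states the earlier results
that we use. Section~\ref{sec:properties} defines the family of
preservation statements and presents the classification.
Section~\ref{sec:positive} proves the new preservation theorems and is
the technical heart of the paper. The proof first replaces a model by one
whose neighbourhoods have bounded tree-depth, and then cuts and
reassembles these neighbourhoods. Section~\ref{sec:negative} gives the
counterexamples and completes the classification. Two routine proofs are
placed in the appendices.

\section{Notation and Preliminaries}\label{sec:prelims}

Vocabularies are finite and consist of relation symbols of positive
arity. \emph{Structures are non-empty and, unless stated otherwise,
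finite.} Classes are closed under isomorphism, and definability always
refers to finite structures. We use the same letter for a structure and
its universe. Substructures are induced. The disjoint union of $A$ and
$B$ is $A\sqcup B$, and that of $t$ copies of $A$ is $tA$. We write
$A\equiv_m B$ if $A$ and $B$ agree on all FO sentences of quantifier rank
at most $m$, and we use Ehrenfeucht-Fra\"iss\'e (EF) games
freely~\cite{Lib}.

A homomorphism of pointed structures $(B,\bar b)\to(A,\bar a)$ must send
$\bar b$ to $\bar a$. A (pointed) structure is \emph{covered} by a family
of (pointed) structures if each of its elements lies in the image of a
homomorphism from a member of the family.

Distances are measured in the Gaifman graph. The substructure on the
elements at distance at most $d$ from $x$ is denoted $N_d(x)$, or
$N^A_d(x)$. The \emph{$(d,q)$-type} of $x$ is the $\equiv_q$ class of
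$(N_d(x),x)$. For a given vocabulary there are finitely many
$(d,q)$-types, and each is FO definable.

\begin{lemma}\label{lem:gaifman}
For every FO definable class $\cl D$ there are $d,q,t_0\ge 1$ such that
the following holds for all $t\ge t_0$. If $X$ and $Y$ realize the same
$(d,q)$-types, then $tX\in\cl D$ iff $tY\in\cl D$.
\end{lemma}
\pf By Gaifman's theorem~\cite{Gai}, $\cl D$ is defined by a Boolean
combination of sentences, each asserting that there are $j$ pairwise
distant elements satisfying some local formula. Choose $d,q$ so that
$(d,q)$-types determine these local formulae, and let $t_0$ bound the
numbers $j$. Such a sentence holds in $tX$ iff some element of $X$
satisfies its local formula. \epf

A formula is \emph{positive} if it contains no negation. It is
\emph{primitive positive} (p.p.) if it is built from atoms, including
equalities, using $\wedge$ and $\exists$. The \emph{tree-depth} of a
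structure is the least height of a rooted forest on its universe in which
the entries of every related tuple lie on one branch; heights count
vertices. An \emph{$n$-pattern} is a pointed structure $(X,x)$ such that
$X$ is connected and $X\setminus\{x\}$ is empty or has tree-depth at most
$n$. We need two standard facts~\cite{Ros08}. The existence of a
homomorphism from a given $n$-pattern to $(A,a)$ is expressed by a p.p.\
formula of rank at most $n$. Conversely, a p.p.\ sentence of rank at most
$n$ expresses the existence of a homomorphism from some structure of
tree-depth at most $n$.

We use the following three theorems.

\begin{theorem}[Rossman~\cite{Ros25}]\label{thm:rossman}
A class that is preserved under homomorphisms and defined by an FO
sentence of rank $p$ is defined by a finite disjunction of p.p.\
sentences of rank at most $p$.
\end{theorem}

\begin{theorem}[Dawar and Sankaran~\cite{DS}]\label{thm:DS}
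For every $n$, there is an FO definable class that is preserved under
extensions and is not defined by any $\Pi_n$ sentence.
\end{theorem}

For the third, consider words whose letters are subsets of $\{1,2,3\}$,
and let $P_j$ hold at the positions whose letter contains $j$. A language
is \emph{monotone} if it is closed under replacing letters by supersets.

\begin{theorem}[Kuperberg~\cite{Kup}]\label{thm:kup}
There is a monotone FO definable language $L$ of non-empty words that is
not defined, over non-empty words, by any negation-free sentence with
atoms $x<y$, $x\le y$ and $P_j(x)$.
\end{theorem}
The statement in~\cite{Kup} admits the empty word. This makes no
difference, since emptiness and non-emptiness are both expressible
without negation.

\section{Preservation Properties of Prefix Classes}\label{sec:properties}

We first introduce the property that our positive results are about, and
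then the general family to which it belongs.

\subsection{A property based on homomorphic coverings}

The following definition combines the bounded cores of~\cite{SAC} with the
unary case of the homomorphic coverings of~\cite{San}.

\begin{defn}\label{def:cores}
A class $\cl C$ is \emph{preserved under homomorphic coverings modulo
$k$-sized cores} if one can choose a tuple $\bar c_B\in B^k$ for every
$B\in\cl C$ so that the following holds. Whenever $(A,\bar a)$ is covered
by the family $\{(B,\bar c_B)\mid B\in\cl C\}$, we have $A\in\cl C$.
\end{defn}

For example, the graphs in which some $k$ vertices together reach every
vertex by a walk of length at most two have this property, with those
vertices as the core. Our first main result is the following.

\begin{theorem}\label{thm:positive}
For every $k\ge 0$, an FO definable class is preserved under homomorphic
coverings modulo $k$-sized cores iff it is defined by a positive
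$\exists^k\forall\exists^*$ sentence.
\end{theorem}

A structure is covered by $\cl C$ iff it is a surjective homomorphic image
of a disjoint union of members of $\cl C$. The case $k=0$ therefore reads
as follows.

\begin{corollary}\label{cor:lyndon}
An FO definable class is preserved under disjoint unions and surjective
homomorphisms iff it is defined by a positive $\forall\exists^*$
sentence.
\end{corollary}

\subsection{A property for every prefix}

We consider five sets of literals. The set $\Pos$ consists of the atoms
$R(\bar x)$, without equality. The sets $\Pos_=$, $\Pos_{\ne}$ and
$\Pos_{=,\ne}$ add equalities, inequalities, and both, respectively. The
set $\Lit$ consists of all atoms and negated atoms. A \emph{prefix} is a
word over $\{\exists,\forall,\exists^*,\forall^*\}$. It is
\emph{unbounded} if it has a starred letter.

\begin{defn}\label{def:prefix}
Let $\Lambda$ be one of the five sets and $w$ be a prefix. The
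\emph{$(\Lambda,w)$-formulae}, each with finitely many free variables,
are defined by recursion on $w$.
\begin{enumerate}
\item For the empty prefix, they are the finite combinations of literals
from $\Lambda$, $\top$ and $\bot$ under $\wedge$ and $\vee$.
\item For $\exists v$ and $\forall v$, they are the formulae
$\exists x\,\psi$ and $\forall x\,\psi$, respectively, where $\psi$ is a
$(\Lambda,v)$-formula.
\item For $\exists^*v$ and $\forall^*v$, they are the possibly infinite
disjunctions $\bigvee_i\exists\bar x_i\,\psi_i$ and conjunctions
$\bigwedge_i\forall\bar x_i\,\psi_i$, respectively, where each $\bar x_i$
is a finite tuple and each $\psi_i$ is a $(\Lambda,v)$-formula.
\end{enumerate}
We denote by $\PR(\Lambda,w)$ the collection of classes defined by
$(\Lambda,w)$-sentences. We say that $(\Lambda,w)$ \emph{survives} if,
over every vocabulary, every FO definable class in $\PR(\Lambda,w)$ is
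defined by a finite $(\Lambda,w)$-sentence.
\end{defn}

The next lemma, proved in Appendix~\ref{app:dictionary}, shows that
survival specializes to the familiar preservation theorems. A class
$\cl C$ is preserved under \emph{$k$-ary homomorphic coverings} if it
contains every structure each of whose $k$-tuples lies in the image of a
homomorphism from a member of $\cl C$.

\begin{lemma}\label{lem:dictionary}
In each row below, $\PR(\Lambda,w)$ consists exactly of the classes with
the stated property.
\begin{center}\upshape
\begin{tabular}{lll}
$\Lambda$ & $w$ & Preservation under\\\hline
$\Lit$ & $\exists^*$ & extensions\\
$\Pos_=$ & $\exists^*$ & homomorphisms\\
$\Pos_{\ne}$ & $\exists^*$ & injective homomorphisms\\
$\Pos_=$ & $\exists^*\forall$ & surjective homomorphisms\\
$\Pos_=$ & $\forall^k\exists^*$ & $k$-ary homomorphic coverings\\
$\Lit$ & $\exists^k\forall^*$ & substructures modulo $k$-sized cores\\
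$\Pos_=$ & $\exists^k\forall\exists^*$ & homomorphic coverings modulo
$k$-sized cores
\end{tabular}
\end{center}
\end{lemma}

A prefix without stars survives trivially. Replacing a factor $QQ^*$,
$Q^*Q$ or $Q^*Q^*$ by $Q^*$, for $Q\in\{\exists,\forall\}$, changes the
expressive power of neither the finite nor the infinite sentences. Call a
prefix \emph{reduced} if it has no such factor. Our second main result is
the complete classification.

\begin{theorem}\label{thm:classification}
Let $w$ be a reduced unbounded prefix. Then $(\Lambda,w)$ survives iff
one of the following holds.
\begin{enumerate}
\item $\Lambda\in\{\Pos,\Pos_=\}$, and $w$ is $\exists^*$ or
$\exists^k\forall\exists^*$ for some $k\ge0$.
\item $\Lambda\in\{\Pos,\Pos_{\ne}\}$, and $w$ is $\forall^*$ or
$\forall^k\exists\forall^*$ for some $k\ge0$.
\end{enumerate}
\end{theorem}

\section{Positive sentences with one universal quantifier}
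\label{sec:positive}

We prove Theorem~\ref{thm:positive} in this section. The essential task
is this: every element of a structure $A$ looks, up to a large p.p.\
rank, as if it lay in a homomorphic image of a model, and we must show
that $A$ is a model. The natural approach is to attach real models to $A$
and hide them from FO by adding further elements, as in~\cite{Ros08}.
But the universal quantifier ranges over the added elements too. Each of
them needs a model of its own, and we must close this process in a finite
structure. The following proposition is the outcome.

\begin{prop}\label{prop:main}
Let $k\ge0$, and let $\cl D$ be an FO definable class of
$\sigma$-structures that is preserved under surjective homomorphisms and
satisfies
\begin{itemize}
\item[$(*)$] if $tZ\in\cl D$ for some $t>k$, and $X$ is covered by $Z$,
then $kZ\sqcup X\in\cl D$.
\end{itemize}
Then there is an $n$ such that $A\in\cl D$ whenever some structure $B$
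has the following properties.
\begin{enumerate}
\item[(a)] $tB\in\cl D$ for all $t\ge1$.
\item[(b)] For every $a\in A$ there is $b_a\in B$ such that every
$n$-pattern with a homomorphism to $(B,b_a)$ has one to $(A,a)$.
\item[(c)] If $(X,x)$ is an $n$-pattern and $X$ has a homomorphism to
$B$, then $X$ has one to $A$.
\end{enumerate}
\end{prop}

Given the proposition, Theorem~\ref{thm:positive} is obtained as follows.

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:positive}:} One direction is
contained in Lemma~\ref{lem:dictionary}. For the other, let $\cl C$ be an
FO definable class of $\tau$-structures with the preservation property.
By the same lemma, $\cl C$ is defined by
$\exists x_1\ldots x_k\forall y\,\eta(\bar x,y)$, where $\eta$ is a
possibly infinite disjunction of p.p.\ formulae. Call a tuple a
\emph{core} if it satisfies $\forall y\,\eta(\bar x,y)$. Since
homomorphisms preserve $\eta$, we have:
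\begin{itemize}
\item[$(\dagger)$] if $(A,\bar a)$ is covered by structures pointed at
cores, then $\bar a$ is a core of $A$.
\end{itemize}
In particular, $\cl C$ is preserved under surjective homomorphisms.

Let $\sigma$ extend $\tau$ by unary symbols $U_1,\ldots,U_k$. For a
$\sigma$-structure $X$, let $\sim$ be the least equivalence relation under
which each $U_i$ lies within one class. Let $X^\sharp$ be the
$\tau$-structure on $X/{\sim}$ whose relations are the images of those of
$X$. The relation $\sim$ is FO definable, because a shortest chain
witnessing it uses each $U_i$ at most once. Hence
$\cl D=\{X\mid X^\sharp\in\cl C\}$ is FO definable. A homomorphism
$X\to Y$ induces a homomorphism $X^\sharp\to Y^\sharp$, which is
surjective if the former is. So $\cl D$ is preserved under surjective
homomorphisms.

To check $(*)$, take a core of $(tZ)^\sharp$. We may assume that its
entries have representatives in the first $k$ copies of $Z$. Each
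homomorphism $g:Z\to X$ gives a homomorphism $tZ\to kZ\sqcup X$ that is
the identity on these copies and is $g$ on the others. The induced maps
all send the core to the same tuple, and their images cover
$(kZ\sqcup X)^\sharp$. Now apply $(\dagger)$.

Let $n$ be given by Proposition~\ref{prop:main}. For a structure $M$, a
core $\bar c$ of $M$ and $b\in M$, let $\theta_{M,\bar c,b}(\bar x,y)$ be
the conjunction of the p.p.\ formulae of rank at most $n+1$ that hold of
$(\bar c,b)$. Let $\theta$ be the disjunction of all these conjunctions.
There are finitely many formulae of rank at most $n+1$ in these free
variables, up to equivalence. So $\exists\bar x\forall y\,\theta$ is
equivalent to a finite positive $\exists^k\forall\exists^*$ sentence. It
clearly holds throughout $\cl C$.

Conversely, suppose $A\models\forall y\,\theta(\bar a,y)$. For each
$a\in A$, choose $(M_a,\bar c_a,b_a)$ whose conjunction holds of
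$(\bar a,a)$. Expand $A$ and each $M_a$ to $\sigma$ by letting $U_i$
consist of the $i$th entry of $\bar a$ and of $\bar c_a$, respectively.
Let $B$ be the disjoint union of the expanded structures $M_a$. Then (a)
holds by $(\dagger)$. An $n$-pattern is connected, so a homomorphism from
it to $B$ lands in a single $M_a$. In the p.p.\ formula of the pattern,
replace each atom $U_i(z)$ by $z=x_i$. The resulting formula, and the
formula obtained from it by quantifying $y$, have rank at most $n+1$.
This gives (b) and (c). So the expansion of $A$ lies in $\cl D$, which
means that $A\in\cl C$. \epf

Proposition~\ref{prop:main} rests on two helper lemmas. Fix $\cl D$ and
$k$, take $d,q,t_0$ from Lemma~\ref{lem:gaifman}, and fix $t\ge t_0$ with
$t>k$. Call $X$ \emph{accepted} if $tX\in\cl D$. The following properties
are immediate.
\begin{enumerate}
\item[P1)] Whether $X$ is accepted depends only on the set of
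$(d,q)$-types realized in $X$.
\item[P2)] A surjective homomorphic image of an accepted structure is
accepted, and every accepted structure belongs to $\cl D$.
\item[P3)] If $Z$ is accepted and $X$ is covered by $Z$, then $Z\sqcup X$
is accepted.
\end{enumerate}
The second half of P2 holds because $tX$ maps onto $X$. For P3, apply
$(*)$ to $t(Z\sqcup X)=kZ\sqcup\big((t-k)Z\sqcup tX\big)$.

\begin{lemma}\label{lem:thin}
There is a $p$, depending only on $\sigma,d,q$, with the following
property. Suppose every structure covered by $B$ is accepted, and let
$\rho\ge1$. Then there are an accepted structure $Z$ and a surjective
homomorphism $Z\to B$ such that $(N_\rho(z),z)$ is a $p\rho$-pattern for
every $z\in Z$.
\end{lemma}

\begin{lemma}\label{lem:surgery}
There is a $\rho$, depending only on $\sigma,d,q$, with the following
property. Let $Z$ and $A$ be $\sigma$-structures such that
\begin{enumerate}
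\item[(i)] for every $a\in A$ there are $z_a\in Z$ and a homomorphism
$h_a:N_\rho(z_a)\to A$ with $h_a(z_a)=a$, and
\item[(ii)] for every $z\in Z$ there is a homomorphism $N_\rho(z)\to A$.
\end{enumerate}
Then there are a structure $D$ with a surjective homomorphism to $A$, and
a structure $X$ covered by $Z$, such that $D$ and $Z\sqcup X$ realize the
same $(d,q)$-types.
\end{lemma}

\noindent\emph{Proof of Proposition~\ref{prop:main}:} Take $p$ and $\rho$
from the two lemmas and put $n=p\rho$. If $X$ is covered by $B$, then
$tX$ is a surjective image of a disjoint union of copies of $B$. So $X$
is accepted, by (a). Let $Z$ be given by Lemma~\ref{lem:thin}, and let
$z_a$ be any preimage of $b_a$. Conditions (b) and (c) now give (i) and
(ii). Take $D$ and $X$ from Lemma~\ref{lem:surgery}. Then $Z\sqcup X$ is
accepted by P3, $D$ is accepted by P1, and $A\in\cl D$ by P2. \epf

\subsection{Bounding the tree-depth of neighbourhoods}

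We prove Lemma~\ref{lem:thin}. The structure $Z$ will consist of many
copies of one gadget, glued at single elements with no short cycles. We
apply Rossman's theorem to the class of gadgets for which this
construction is accepted. The use of finite covers of large girth in
place of infinite unravellings follows Otto's proofs of modal
characterization theorems~\cite{Otto}.

Choose $p\ge2$, at least as large as the arities in $\sigma$, so that the
$\equiv_{p-1}$ class of a possibly infinite pointed $\sigma$-structure
determines the $(d,q)$-type of the point.

A \emph{gadget} is a $\sigma$-structure $X$ together with a surjective
homomorphism $X\to B$, whose values we call \emph{colours}. We regard it
as a structure over $\sigma_B=\sigma\cup\{C_b\mid b\in B\}$, where $C_b$
holds of the elements of colour $b$. The structure $B$ is itself a gadget,
coloured by the identity.

An \emph{$X$-system} consists of a non-empty, possibly infinite set $V$
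coloured by $B$, and a family $(g_i)_{i\in I}$ of colour-preserving maps
$X\to V$, subject to the following condition:
\begin{quote}
whenever $u\in X$ and $v\in V$ have the same colour, there are at least
$p$ indices $i$ with $g_i(u)=v$.
\end{quote}
We make $V$ a $\sigma$-structure by putting $R^V=\bigcup_i g_i(R^X)$. The
colouring is then a surjective homomorphism $V\to B$. The \emph{incidence
graph} is the bipartite multigraph on $V\sqcup I$ that has, for each
$i\in I$ and $u\in X$, an edge labelled $u$ from $i$ to $g_i(u)$. A
system is \emph{finite} if this graph is, and its \emph{girth} is the
girth of this graph.

Any covering graph of the incidence graph, with colours and labels
lifted, is again the incidence graph of an $X$-system. That system maps
homomorphically onto $V$. Every finite multigraph has finite covering
graphs of arbitrarily large girth, because free groups are residually
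finite. There is at least one finite $X$-system: take $V=B$ and $p$
copies of the colouring of $X$. Hence there are finite $X$-systems of
arbitrarily large girth.

We need a composition lemma, whose proof is in Appendix~\ref{app:game}.

\begin{lemma}\label{lem:game}
Let $X$ and $Y$ be gadgets with $X\equiv_pY$ over $\sigma_B$. Let $T$ be
an $X$-system and $T'$ a $Y$-system whose incidence graphs are trees. If
$v\in T$ and $v'\in T'$ have the same colour, then
$(T,v)\equiv_{p-1}(T',v')$.
\end{lemma}

Call a finite system \emph{loose} if its girth exceeds $4d+4$. In any
system, $N_d(v)$ is determined by the labelled ball of radius $2d+2$
around $v$ in the incidence graph. In a loose system this ball is a tree,
so it is unchanged on passing to the universal cover of the component of
$v$. Every colour occurs in every system. Lemma~\ref{lem:game} and the
choice of $p$ therefore show that if $X\equiv_pY$, then all loose
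$X$-systems and all loose $Y$-systems realize the same $(d,q)$-types.

Let $\cl G$ be the class of gadgets $X$ for which some loose $X$-system is
accepted. By P1, every loose $X$-system is then accepted, and $\cl G$ is
closed under $\equiv_p$ among gadgets. Every finite $B$-system is covered
by $B$, so $B\in\cl G$.

The class $\cl G$ is also closed under colour-preserving homomorphisms
$h:X\to Y$ of gadgets. Indeed, let $X\in\cl G$ and let $(V,(g_i))$ be a
loose $Y$-system. Then $(V,(g_i\circ h))$ is a finite $X$-system whose
relations are contained in those of the $Y$-system. A loose cover of this
$X$-system is accepted, and it maps onto the $Y$-system. So $Y\in\cl G$
by P2.

To apply Theorem~\ref{thm:rossman}, we pass from gadgets to arbitrary
$\sigma_B$-structures. Let $X$ be such a structure in which every $C_b$
is non-empty. Define a gadget $X^\circ$ on $\{(x,b)\mid x\in C_b^X\}$,
coloured by the second coordinate. A relation of $\sigma$ holds of a
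tuple of pairs iff it holds of the first coordinates in $X$ and of the
second coordinates in $B$. If $X$ is already a gadget, then
$X^\circ\cong X$. A homomorphism $X\to Y$ induces one from $X^\circ$ to
$Y^\circ$. Also, $X\equiv_pY$ implies $X^\circ\equiv_pY^\circ$, as the
duplicator can play on first coordinates and copy second coordinates. So
\[
\cl G'=\{X\mid \text{every $C_b^X$ is non-empty, and }X^\circ\in\cl G\}
\]
is closed under homomorphisms and under $\equiv_p$. In particular, it is
defined by a sentence of rank $p$. It contains $B$.

By Theorem~\ref{thm:rossman}, some $U\in\cl G'$ of tree-depth at most $p$
has a homomorphism $\chi$ to $B$ over $\sigma_B$. It is essential here
that the bound in that theorem does not depend on the vocabulary. Add each
$u\in U$ to $C_{\chi(u)}$. The result is a gadget, still in $\cl G'$ and
hence in $\cl G$. We continue to call it $U$.

Let $Z$ be a loose $U$-system of girth greater than $4\rho+4$. It is
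accepted and maps onto $B$. For $z\in Z$, root at $z$ the ball of radius
$2\rho+2$ in the incidence graph, which is a tree. Consider an index node
at distance at most $2\rho-1$, with parent $x$. Its children form a copy
of $U$ with one element removed. Arrange them in a forest of height at
most $p$ that witnesses their tree-depth, and hang this forest below $x$
if $x\ne z$. Together these give a forest of height at most $p\rho$ that
contains $N_\rho(z)\setminus\{z\}$. Every related tuple of $N_\rho(z)$
with two distinct entries comes from one of these index nodes, so its
entries other than $z$ lie on one branch. Thus $(N_\rho(z),z)$ is a
$p\rho$-pattern. This proves Lemma~\ref{lem:thin}. \epf

\subsection{Cutting and reassembling neighbourhoods}

We prove Lemma~\ref{lem:surgery}. The structure $D$ is assembled from
balls of $Z$ that map to $A$. An element near the boundary of such a ball
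does not look like an element of $Z$, so we identify it with the centre
of another ball. We first record the intended identifications by labels.
The labels come from a set that does not depend on $A$, which allows a
pigeonhole argument.

\medskip
\noindent\emph{Labels and charts.} Put $e=2d$. Choose $s$ so that the
$\equiv_s$ class of a pointed $\sigma$-structure determines both the
$(d,q)$-type of the point and the set of $(d,q)$-types of the elements
within distance $d$ of it. Let $\sigma^+$ extend $\sigma$ by one unary
symbol, called a \emph{label}, for each $(e,s)$-type over $\sigma$. A
\emph{labelled type} is an $(e,s)$-type over $\sigma^+$. Let $m$ be the
number of labelled types, and put
\[
\rho=e+8e(m+1).
\]
Now let $Z$, $A$, $z_a$ and $h_a$ be as in the lemma. For $a\in A$, let
$\ell(a)$ be the label that names the $(e,s)$-type of $z_a$ in $Z$.

For $e\le r\le\rho$, a \emph{chart of radius $r$} is a triple $(z,h,S)$,
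where $z\in Z$, $h:N_r(z)\to A$ is a homomorphism, and
$S\subseteq N_e(z)$. To \emph{label} an element $v$ using $h$ is to give
it the label $\ell(h(v))$. The \emph{type} of the chart is the labelled
type of $z$ in $Z$ when exactly the elements of $S$ are labelled using
$h$. Let $F_r$ be the set of types of charts of radius $r$. These sets
decrease as $r$ grows. So there is an $r\ge e$ with $r+8e\le\rho$ and
\[
F_r=F_{r+8e}.
\]
Call this set $F$. By (ii), it contains the labelled type of every element
of $Z$ when no labels are present.

Choose a finite family of charts of radius $r+8e$ that contains a chart of
each type in $F$ and, for each $a\in A$, the chart $(z_a,h_a,\emptyset)$,
with $h_a$ suitably restricted. For each chosen chart $(z,h,S)$, define
three $\sigma^+$-structures, all labelled using $h$.
\begin{itemize}
\item $Q$ is $Z$, with labels on $S$ and on all elements whose distance
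from $z$ lies in $[5e,7e]$.
\item $P$ is the substructure of $Q$ on $N_{7e}(z)$.
\item $J$ is $N_{7e}(z)$, with labels on all its elements.
\end{itemize}
Write $P_a$ and $Q_a$ for the structures coming from
$(z_a,h_a,\emptyset)$. For a number $M$, let $P_a^M$ and $Q_a^M$ be
obtained from them by replacing $N_{2e}(z_a)$ with $M$ copies of itself.
A tuple is related iff it meets at most one copy and its projection to
the original structure is related. The copies of $z_a$ are called
\emph{$a$-ports}.

Taking disjoint unions over the chosen charts and over $a\in A$, put
\[
E=\bigsqcup(P\sqcup J)\ \sqcup\ \bigsqcup_aP_a^M,
\qquad
E'=Z\ \sqcup\ \bigsqcup(Q\sqcup J)\ \sqcup\ \bigsqcup_aQ_a^M.
\]
The numbers of labelled elements in $E$ and in $E'$ do not depend on $M$.
Choose $M$ larger than both. In either structure, each port is at distance
greater than $4e$ from all other ports and from all labelled elements. The
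ball of radius $e$ around an $a$-port is a copy of $N_e^Z(z_a)$.

\medskip
\noindent\emph{The structures $E$ and $E'$ realize the same labelled
types.} The summands $J$ occur on both sides. Let $x\in P$, and let $z$
be the centre of the chart. If $x$ is within distance $6e$ of $z$, then
its $e$-ball in $P$ is its $e$-ball in $Q$. Otherwise its $e$-ball in $P$
is entirely labelled, and it is its $e$-ball in $J$.

Next let $x\in Q$. If $x$ is within distance $8e$ of $z$, then $h$ is
defined on $N_r(x)$, so the labelled type of $x$ lies in $F_r=F$.
Otherwise $N_e(x)$ carries no label, and the type again lies in $F$. The
same holds for elements of the summand $Z$. Every type in $F$ is realized
in $E$ by the centre of some $P$.

Finally, consider an element of $P_a^M$ or $Q_a^M$. If its projection is
within distance $6e$ of $z_a$, then it has the same $e$-ball in both
structures. Otherwise its $e$-ball avoids the copied part, and its type
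is realized in $P_a$ or in $Q_a$, which we have already treated.

\medskip
\noindent\emph{Gluing.} Each labelled element $v$ of $E$ or $E'$ was
labelled using some value $a=h(v)$. Identify $v$ with an $a$-port of the
same structure, using distinct ports for distinct elements. Take the
images of the relations and erase the labels. Let $D$ and $D'$ be the
$\sigma$-structures obtained from $E$ and $E'$.

Each summand of $E$ maps to $A$ through the homomorphism of its chart, and
the $a$-ports are sent to $a$. These maps respect the identifications, so
they give a surjective homomorphism $D\to A$.

The summand $Z$ of $E'$ is untouched, so $D'=Z\sqcup X$ for some $X$.
Every element of a summand $Q$ or $Q_a^M$ lies in a copy of $Z$, and every
element of a summand $J$ has been identified with a port. Hence $X$ is
covered by $Z$.

\medskip
\noindent\emph{The structures $D$ and $D'$ realize the same
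$(d,q)$-types.} We describe the $(d,q)$-types of $D$ using only the set of
labelled types of $E$. The same description applies to $D'$ and $E'$, so
this will finish the proof.

For $x\in E$, form a $\sigma$-structure $G(x)$ from $N_e^E(x)$ as follows.
For each labelled element $v$ of this ball, attach a disjoint copy of the
$e$-ball of its port, identifying the port with $v$. The label of $v$
specifies the $\equiv_s$ class of the attached pointed structure. Hence
the labelled type of $x$ determines the $\equiv_s$ class of $(G(x),x)$.
Indeed, in the EF game the duplicator treats a move in an attached part as
a move on $v$, followed by a move in the game between the two attached
parts.

Call $x$ \emph{regular} if it is at distance greater than $d$ from every
port used in an identification. Labelled elements are regular. There are
two cases.
\begin{itemize}
\item Suppose $N_e^E(x)$ contains a labelled element. This ball and the
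$e$-balls of the ports are then pairwise disjoint and non-adjacent. The
first contains no port, and each of the others contains one port and no
label. So $G(x)$ is a substructure of $D$ that contains $N_e^D(x)$. In
particular, $D$ and $G(x)$ have the same $2d$-ball around $x$.
\item Suppose $N_e^E(x)$ contains no labelled element and $x$ is regular.
Then no element of $N_d^E(x)$ is identified with another element. So $D$
and $G(x)$ have the same $d$-ball around $x$.
\end{itemize}
A non-regular element lies, in $D$, within distance $d$ of a labelled
element. Therefore the $(d,q)$-types realized in $D$ are exactly
\begin{enumerate}
\item the types of $x$ in $G(x)$, for regular $x$, and
\item the types in $G(x)$ of the elements within distance $d$ of $x$, for
labelled $x$.
\end{enumerate}
The restriction to regular $x$ in the first item can be dropped. A
non-regular element lies in the copy of $N_{2e}(z_a)$ around a used port.
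By the choice of $M$, some $a$-port is unused. Exchanging the two copies
is an automorphism of $E$, and it moves the element to a regular one with
the same labelled type. By the choice of $s$, both items now depend only
on the set of labelled types of $E$. This proves
Lemma~\ref{lem:surgery}. \epf

\noindent\textbf{Remark:} All the parameters above are computable from
$k$ and a sentence defining $\cl C$. So the number of quantifiers in the
sentence given by Theorem~\ref{thm:positive} has a computable bound.

\section{The remaining prefix classes}\label{sec:negative}

We show that every other unbounded case fails. Three counterexamples,
together with Theorem~\ref{thm:DS}, suffice.

\begin{prop}\label{prop:negative}
Each of $\PR(\Pos,\exists^*\forall)$, $\PR(\Pos,\forall\forall\exists^*)$
and $\PR(\Pos_{\ne},\exists^*)$ contains an FO definable class that is
not defined by a finite $(\Pos_{=,\ne},w)$-sentence for any prefix $w$.
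\end{prop}

We use the vocabulary $\{<,\approx,S,\Min,\Max,P_1,P_2,P_3\}$, in which
the first three symbols are binary and the others are unary. A non-empty
word $u$ gives a structure $W_u$ on its positions. Here $<$ is the order,
$\approx$ is equality, $S$ is the successor relation, and $\Min$ and
$\Max$ mark the two ends. Over words, these relations and $\ne$ are all
definable from $<$ and $\le$ without negation. For instance, $S(x,y)$ is
equivalent to $x<y\wedge\forall z\,(z\le x\vee y\le z)$. By
Theorem~\ref{thm:kup}, it is therefore enough to find in each of the three
collections an FO definable class $\cl C$ such that
\begin{equation}\label{eq:words}
W_u\in\cl C\quad\text{iff}\quad u\in L.
\end{equation}
Our constructions combine Kuperberg's language with the device of a
partial successor relation inside an order, which goes back to
Tait~\cite{Tait}. Failure for surjective homomorphisms is already known
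(see~\cite{Kup}). Failure for injective homomorphisms, with respect to
existential sentences, goes back to Ajtai and Gurevich~\cite{AG94}. The
classification requires the sharper forms stated above.

\subsection{The prefixes $\exists^*\forall$ and
$\forall\forall\exists^*$}

A \emph{level map} on a structure is an integer-valued function $f$ such
that $x<y$ implies $f(x)<f(y)$, $x\approx y$ implies $f(x)=f(y)$, and
$S(x,y)$ implies $f(y)=f(x)+1$. In addition, every element of $\Min$ must
take the least value of $f$, and every element of $\Max$ the greatest. Let
$\beta$ be the equality-free existential positive sentence asserting that
there is a homomorphism from some structure that has at most three
elements and no level map. Level maps pull back along homomorphisms, so
$\beta$ is false in every $W_u$. Put
\[
\cmp(x,y)\ =\ x<y\ \vee\ y<x\ \vee\ (x\approx y\wedge y\approx x),
\]
and let $K=\{x\mid\forall y\,\cmp(x,y)\}$ in a given structure.

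Suppose $\beta$ is false. Any three elements of $K$ then have a level map
$f$. Since they are pairwise comparable, on these elements $x<y$ holds iff
$f(x)<f(y)$, and $x\approx y$ holds iff $f(x)=f(y)$. So $\approx$ is an
equivalence relation on $K$, and $<$ linearly orders its classes. For the
same reason, an $S$-pair within $K$ goes from a class to the next one,
$\Min$ meets only the first class, and $\Max$ meets only the last. The
\emph{word of $K$} has one position for each class, and its letter there
is the set of all $j$ such that $P_j$ meets the class.

For a relation symbol $R$, let $R'(\bar x)$ abbreviate
$\exists\bar y\,(R(\bar y)\wedge\bigwedge_ix_i\approx y_i)$. For a word
$u=u_1\ldots u_m$, let $\exists\bar z\,\delta_u(\bar z)$ be the prenex
form of
\[
\exists x_1\ldots x_m\Big(\Min'(x_1)\wedge\Max'(x_m)\wedge
\bigwedge_{i<m}S'(x_i,x_{i+1})\wedge
\bigwedge_{i\le m}\,\bigwedge_{j\in u_i}P'_j(x_i)\Big).
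\]
Let $\cl C_1$ be defined by
\[
\beta\ \vee\ \bigvee_{u\in L}\exists\bar z\,\forall y\,
\Big(\delta_u(\bar z)\wedge\bigwedge_i\cmp(z_i,y)\Big).
\]
Clearly $\cl C_1\in\PR(\Pos,\exists^*\forall)$. The infinite disjunction
says that, for some $u\in L$, a tuple from $K$ satisfies $\delta_u$.
Suppose $\beta$ is false. Since $L$ is monotone, this happens iff $\Min$
and $\Max$ both meet $K$, every two consecutive classes are joined by an
$S$-pair, and the word of $K$ lies in $L$. These conditions are FO
definable. So $\cl C_1$ is FO definable and satisfies~(\ref{eq:words}).

Let $\cl C_2$ consist of the members of $\cl C_1$ that satisfy
$\forall x\forall y\,\cmp(x,y)$. It too is FO definable and
satisfies~(\ref{eq:words}). It is defined by
\[
\forall x\forall y\,\Big(\cmp(x,y)\wedge
\big(\beta\vee\bigvee_{u\in L}\exists\bar z\,\delta_u(\bar z)\big)\Big).
\]
Distributing the conjunction shows that
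$\cl C_2\in\PR(\Pos,\forall\forall\exists^*)$.

\subsection{The prefix $\exists^*$ with inequalities}

A \emph{chain} is a sequence $x_1,\ldots,x_m$ of distinct elements such
that $\Min(x_1)$ holds, $S(x_i,x_{i+1})$ holds for $i<m$, and $x_i<x_j$
holds for $i<j$. It is \emph{overfull} if $y<x_m$ for some $y$ outside
the chain. Its word is read from the predicates $P_j$. Let $\cl C_3$
consist of the structures that satisfy at least one of the following.
\begin{enumerate}
\item $x<y$ and $y<x$ for some $x,y$, not necessarily distinct.
\item There is an overfull chain.
\item There is a chain that ends in $\Max$ and whose word lies in $L$.
\end{enumerate}
Each condition is preserved under injective homomorphisms, the third
because $L$ is monotone. So $\cl C_3\in\PR(\Pos_{\ne},\exists^*)$. The
chains of $W_u$ are its initial segments, and none of them is overfull.
Hence (\ref{eq:words}) holds.

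For FO definability, assume that the first condition fails. Let
$I(x)=\{y\mid y<x\}\cup\{x\}$. Call $x$ \emph{perfect} if $<$ linearly
orders $I(x)$, its least element is in $\Min$, and its consecutive
elements are related by $S$. This is an FO property of $x$, and it makes
$I(x)$ a chain. Conversely, a chain that is not overfull enumerates
$I(x)$ for its last element $x$, and this element is perfect.

By considering a shortest overfull chain, we see that the second
condition holds iff one of two things happens. Either $y<x$ for some $y$
and some $x\in\Min$. Or there are a perfect $x$ and an element
$x'\notin I(x)$ with $S(x,x')$, such that $\{y\mid y<x'\}$ properly
contains $I(x)$. Both are FO conditions. If the second condition also
fails, then the third says that the word of $I(x)$ lies in $L$ for some
perfect $x\in\Max$. This is FO as well, by relativizing a definition of
$L$ to $I(x)$. This proves Proposition~\ref{prop:negative}. \epf

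\subsection{Completing the classification}

\noindent\emph{Proof of Theorem~\ref{thm:classification}:} Let $!A$ be
obtained from $A$ by complementing every relation, and call
$\{A\mid{!A}\notin\cl C\}$ the \emph{dual} of $\cl C$. A definition of
$\cl C$ becomes a definition of its dual on exchanging $\exists$ with
$\forall$, $\vee$ with $\wedge$, $\top$ with $\bot$, and $=$ with $\ne$.
Duality preserves survival and exchanges the two cases of the theorem. So
we may assume that $w$ contains $\exists^*$, and show that $(\Lambda,w)$
survives iff case~1 holds.

Suppose case~1 does not hold. The collection $\PR(\Lambda,w)$ can only
grow if we enlarge $\Lambda$, insert letters into $w$, or replace a block
of letters $Q$ by $Q^*$. If $\Lambda=\Lit$, then $\PR(\Lambda,w)$ contains
every class preserved under extensions, while every finite
$(\Lambda,w)$-sentence is equivalent to a $\Pi_{|w|+1}$ sentence. So
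Theorem~\ref{thm:DS} applies. If $\Lambda$ is $\Pos_{\ne}$ or
$\Pos_{=,\ne}$, then $\cl C_3$ is a counterexample. Otherwise
$\Lambda\in\{\Pos,\Pos_=\}$. If a universal letter follows an occurrence
of $\exists^*$, then $\cl C_1$ is a counterexample. If not, then
$\forall^*$ or two letters $\forall$ precede $\exists^*$, since $w$ is
reduced and case~1 fails. Then $\cl C_2$ is a counterexample.

Suppose case~1 holds. For $w=\exists^*$, apply
Theorem~\ref{thm:rossman}; equalities in a p.p.\ sentence can be removed
by substitution. For $(\Pos_=,\exists^k\forall\exists^*)$, apply
Theorem~\ref{thm:positive}.

It remains to treat $(\Pos,\exists^k\forall\exists^*)$. We return to the
proof of Theorem~\ref{thm:positive}, with $\eta$ now equality-free. Let
$\theta_0$ be the disjunction of those $\theta_{M,\bar c,b}$ for which the
entries of $(\bar c,b)$ are pairwise distinct. A p.p.\ formula that holds
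of distinct elements forces no equality between its free variables. So
substitution makes $\theta_0$ equality-free. Since $\theta_0$ implies
$\theta$, all models of $\exists\bar x\forall y\,\theta_0$ lie in
$\cl C$.

Conversely, let $\bar a$ be a core of $A$. Let $M=A\times\{0,\ldots,k\}$,
with relations pulled back along the projection to $A$. This projection
preserves and reflects all equality-free formulae. So
$\bar c=((a_1,1),\ldots,(a_k,k))$ is a core of $M$. For every $a\in A$,
the formula $\theta_0$ therefore holds of $(\bar c,(a,0))$ in $M$, and
hence of $(\bar a,a)$ in $A$. Thus $\exists\bar x\forall y\,\theta_0$
defines $\cl C$. \epf

\begin{corollary}
Over all finite structures, preservation under $k$-ary homomorphic
coverings characterizes the positive $\forall^k\exists^*$ sentences among
FO sentences iff $k\le1$. For $k\ge2$, it does not even imply equivalence
to a positive sentence.
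\end{corollary}

\noindent\textbf{Remark:} Neither hypothesis of
Corollary~\ref{cor:lyndon} can be relaxed in the obvious way. The class
$\cl C_1$ is preserved under surjective homomorphisms. The class $\cl C_3$
is preserved under disjoint unions and under adding tuples to relations.
Neither has a positive definition, even with inequalities.

\section{Conclusion}

We classified the preservation theorems for prefix classes that hold over
all finite relational structures. Up to duality, the non-trivial ones are
Rossman's theorem and the theorems for positive
$\exists^k\forall\exists^*$ sentences. Bounded cores, which do not rescue
the {\lt} theorem over all finite structures, are thus compatible with
homomorphic coverings for every $k$.

Some questions are not settled here. Our counterexamples use several
binary symbols, and we have not carried out the classification for a
fixed vocabulary such as that of graphs. The bound obtained for
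Theorem~\ref{thm:positive} is very large, and we do not know whether the
quantifier rank can be preserved as in~\cite{Ros25}. Finally, our proof
depends on bounded quantifier rank. It says nothing about homomorphism
preservation for finite-variable infinitary logic.

\appendix

\section{Proof of Lemma~\ref{lem:dictionary}}\label{app:dictionary}

In each row, a sentence of the given shape has the given preservation
property, by following its witnesses along the relevant maps. In the last
two rows, the witnesses of the first $k$ quantifiers serve as the core. We
construct sentences for the converse.

For a pointed structure $(B,\bar b)$, let $\gamma_{B,\bar b}(\bar x)$ be
the p.p.\ formula, obtained from the positive diagram, that asserts the
existence of a homomorphism from $B$ sending $\bar b$ to $\bar x$. Below,
$B$ ranges over the members of $\cl C$ up to isomorphism.

A class preserved under homomorphisms is defined by
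$\bigvee_B\gamma_B$, which needs no equalities. For injective
homomorphisms, add the inequalities between the variables of each
diagram. For extensions, use full diagrams. For surjective homomorphisms,
add the clause $\forall y\bigvee_iy=x_i$, where the $x_i$ are the
variables of the diagram.

A class preserved under $k$-ary homomorphic coverings is defined by
$\forall\bar x\bigvee_{B}\bigvee_{\bar b\in B^k}\gamma_{B,\bar b}(\bar x)$.
A class is preserved under substructures modulo $k$-sized cores if every
member has a set of at most $k$ elements such that all substructures
containing that set are members. This says that the complement is
preserved under $k$-ary coverings by embeddings. The preceding sentence,
written with full diagrams of the non-members, then defines the
complement, and we negate it. Finally, a class satisfying
Definition~\ref{def:cores} is defined by
$\exists\bar x\forall y\bigvee_B\bigvee_{b\in B}
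\gamma_{B,\bar c_Bb}(\bar x,y)$. \epf

\section{Proof of Lemma~\ref{lem:game}}\label{app:game}

We count $v$ and $v'$ as the first pair of chosen elements, so the game
ends with $p$ pairs. After $j$ pairs have been chosen, let $H$ and $H'$
be the least subtrees of the incidence graphs that contain the chosen
elements. Their leaves are chosen elements, so all degrees in them are at
most $j$. The duplicator maintains a graph isomorphism $f:H\to H'$ that
matches the chosen elements, preserves colours, and satisfies the
following condition.
\begin{quote}
If the edges of $H$ at an index node have labels $u_1,\ldots,u_m$, and
their images have labels $u'_1,\ldots,u'_m$, then
$(X,\bar u)\equiv_{p-m}(Y,\bar u')$.
\end{quote}

Suppose $j<p$ and, by symmetry, that the spoiler plays in $T$. The
duplicator extends $f$ one edge at a time along the path from $H$ to the
new element. At each step, the current node has fewer than $p$ edges in
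the tree built so far.

If the step goes from an element $x$ along an edge labelled $u$, she
chooses $u'$ with $(X,u)\equiv_{p-1}(Y,u')$. Then $u'$ has the colour of
$f(x)$, so at least $p$ edges at $f(x)$ are labelled $u'$. She takes an
unused one. If the step goes from an index node with $m<p$ used edges,
then its label $u_{m+1}$ differs from $u_1,\ldots,u_m$. She answers it in
the game between $(X,\bar u)$ and $(Y,\bar u')$. The answer $u'_{m+1}$
differs from $u'_1,\ldots,u'_m$ and has the colour of $u_{m+1}$, and she
takes the edge with this label. In both cases the edge leads to a new
node, since the incidence graph of $T'$ is a tree. So the condition is
maintained.

At the end, $f$ is a partial isomorphism on the chosen elements. Suppose
$R(\bar x)$ holds of chosen elements of $T$, and let $i$ be an index that
produces this tuple. If $\bar x$ has two distinct entries, then $i$ and
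its edges to the entries lie in $H$, and the maintained condition gives
$R(f(\bar x))$. Otherwise all entries equal some $x$. As $g_i$ is
injective, $X$ has an element $u$ of the colour of $x$ with
$R(u,\ldots,u)$. Then $Y$ has such an element $u'$ too. Some map of the
system $T'$ sends $u'$ to $f(x)$, so $R(f(\bar x))$ holds again. The
converse direction is symmetric. \epf

\end{document}
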